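\documentclass[a4paper,12pt]{article}

\usepackage{mathtools, amsmath, amsthm, amssymb}
\usepackage[a4paper, total={170mm,237mm}, left=20mm, top=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ns}{\mathbb{N}^*}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sK}{\sigma_{\mathbb{K}}}
\newcommand{\eps}{\varepsilon}

\title{Metric Entropy of Exponentially Decaying Ellipsoids\\ via an Inscribed Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Allard and B\"olcskei on the
metric entropy, in $q$-norm, of $p$-ellipsoids with exponentially decaying semi-axes.
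Every truncation of such an ellipsoid contains a cube whose size is comparable to the
smallest semi-axis retained. As a result, one volume comparison gives matching upper
and lower bounds for all $p,q\in[1,\infty]$, over both the real and the complex field.
The proof has no case distinctions and uses neither entropy numbers nor the volume
formula for $\ell^p$-balls. It also yields an explicit effective dimension and a
version of the theorem with a smaller remainder.
\end{abstract}

\section{Introduction}

Metric entropy measures the number of bits needed to describe the elements of a compact
set to a given accuracy. Since the work of Kolmogorov and Tikhomirov \cite{KT} and of
Mityagin \cite{Mityagin}, a standard way to compute it for a function class has been to
compare the class with ellipsoids in a sequence space. Finite smoothness leads to
semi-axes of polynomial decay, for which we refer to \cite{AB2,Allard}, whereas
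analyticity leads to exponential decay. Allard and B\"olcskei \cite[Theorem~5]{AB}
determined the asymptotic entropy in the exponential case, for $p$-ellipsoids in
$q$-norm with arbitrary $p,q\in[1,\infty]$. They applied this result to analytic
functions on a strip and on a disk, and to entire functions of exponential type. The
purpose of this paper is to give a simpler proof of their theorem.

The proof in \cite{AB} truncates the ellipsoid at an effective dimension. This
dimension is defined implicitly, by an inequality involving the unknown covering number,
and several lemmata are needed to show that it exists and to locate it. The truncated
ellipsoid is then covered by a volume argument if $p\geq q$. If $p<q$, the proof passes
to entropy numbers, factorizes an operator, and invokes Sch\"utt's theorem \cite{Schuett}.

The closest earlier work, and the most elementary alternative route we know of, is that
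of Fischer \cite[Theorems~1.1 and~1.2]{Fischer}. Building on \cite{Oloff,GKS}, he used
volume arguments to find, up to constant factors, the entropy numbers of real diagonal
operators from $\ell^p$ to $\ell^q$ with exponentially decaying diagonal. For $p<q$, he
encloses a neighborhood of the truncated ellipsoid in a second ellipsoid, whose
semi-axes are enlarged by a dimension-dependent amount. He then controls the
enlargement through the inequality of arithmetic and geometric means and a bound on sums
of inverse powers of the semi-axes. The case $p>q$ is handled by a separate
factorization, and $p=q$ is covered by \cite[Proposition~1.7]{GKS}. The outcome is a
supremum over all truncation dimensions, which must still be inverted and evaluated to
obtain the formula of \cite{AB}.

Our simplification is to use the bound on inverse semi-axes \emph{before} any volume is
computed. At that stage it says that the truncated ellipsoid contains a cube, and hence
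a $q$-ball, of radius comparable to its smallest semi-axis. The textbook volume argument
then applies directly, whatever the values of $p$ and $q$. No auxiliary ellipsoid,
factorization, or optimization over the dimension is needed. All the steps are proved
below, and the references serve only to assign credit.

We finish the introduction with the notation, which follows \cite{AB}. The field $\K$ is
$\mathbb{R}$ or $\mathbb{C}$, and $\Ns=\{1,2,\dots\}$. We write $\sK(d)$ for the real
dimension of $\K^d$, that is, $d$ or $2d$, respectively. Lebesgue measure on $\K^d$ is
denoted by $\vol$, and the closed unit ball of the $p$-norm on $\K^d$ by $\B_p$.
Logarithms are to base $2$, $\log_+(x)\coloneqq\max\{\log(x),0\}$, and
$1/\infty\coloneqq0$. The relation $f=O(g)$ means that $|f|\leq Cg$ for some constant
$C$, eventually along the limit indicated.

\section{Metric Entropy of Exponentially Decaying Ellipsoids}

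We first recall the objects that enter the theorem.

\begin{definition}[Ellipsoids and their metric entropy]
Let $p,q\in[1,\infty]$. The $p$-ellipsoid with positive semi-axes $\{\mu_n\}_{n\in\Ns}$ is
\[
\E_p\coloneqq\bigl\{x\in\K^{\Ns}\ \big|\ \|\{x_n/\mu_n\}_{n\in\Ns}\|_p\leq1\bigr\}.
\]
Its covering number $N(\eps;\E_p,\|\cdot\|_q)$ is the least number of closed balls of
radius $\eps$ in $\ell^q(\Ns;\K)$ whose union contains $\E_p$. Its metric entropy is
$H(\eps;\E_p,\|\cdot\|_q)\coloneqq\log N(\eps;\E_p,\|\cdot\|_q)$.
\end{definition}

\begin{definition}[Exponential decay]\label{def:decay}
A function $\psi\colon(0,\infty)\to\mathbb{R}$ is a decay rate function with parameter
$t^*\geq0$ if $\psi((t^*,\infty))=(0,\infty)$ and $\psi(t)/t$ is non-decreasing on
$(t^*,\infty)$. The semi-axes are $\psi$-exponentially decaying if, for some $c_0>0$,
\[
\mu_n=c_0\,2^{-\psi(n)},\quad\text{for all }n\in\Ns.
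\]
The $\psi$-average and $\psi$-difference functions are, respectively,
\[
\delta(d)\coloneqq\frac1d\sum_{n=1}^d\bigl(\psi(d)-\psi(n)\bigr),\quad d\geq1,
\qquad\text{and}\qquad
\zeta(d)\coloneqq\psi(d)-\psi(d-1),\quad d\geq2.
\]
\end{definition}

\noindent
On $(t^*,\infty)$, the function $\psi$ is the product of $t$ and a positive
non-decreasing function. It is therefore strictly increasing there and has an inverse
$\psi^{(-1)}\colon(0,\infty)\to(t^*,\infty)$. In \cite{AB} it is also assumed that
$\psi$ is smooth and that the semi-axes are non-increasing. We need neither assumption.

\begin{theorem}[Allard and B\"olcskei {\cite[Theorem~5]{AB}}]\label{thm:main}
Let $p,q\in[1,\infty]$, let $\psi$ be a decay rate function, and let $\E_p$ have
$\psi$-exponentially decaying semi-axes. There are integers
\begin{equation}\label{eq:dim}
d_\eps=\psi^{(-1)}\bigl[\log(\eps^{-1})+\log(c_0)\bigr]+O_{\eps\to0}(1)
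\end{equation}
such that
\begin{equation}\label{eq:main}
H(\eps;\E_p,\|\cdot\|_q)
=\sK(d_\eps)\left\{\delta(d_\eps)+\left(\frac1q-\frac1p\right)\log\bigl(\sK(d_\eps)\bigr)
+O_{\eps\to0}\bigl(\zeta(d_\eps)\bigr)\right\}.
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:proofmain}.
\end{proof}

\noindent
The proof gives $d_\eps$ explicitly, see \eqref{eq:choice}, and its implied constants
do not depend on $p$, $q$, or $c_0$. It rests on two geometric series, which are summed
in Appendix~\ref{sec:growth}. One shows that the coordinates beyond the $d$-th have norm
$O(\mu_d)$. The other shows that the ellipsoid $\E_p^d\subseteq\K^d$ with semi-axes
$\mu_1,\dots,\mu_d$ satisfies
\begin{equation}\label{eq:cube}
\mu_d\,\B_q\subseteq\mu_d\,\B_\infty\subseteq S\,\E_p^d,
\end{equation}
with $S$ independent of $d$. Consequently, thickening $\E_p^d$ by $\mu_d\B_q$ multiplies
its volume by at most $(S+1)^{\sK(d)}$, and the theorem tolerates such a factor.

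For $p\geq q$ and ordered semi-axes, one has $\mu_d\B_q\subseteq\E_p^d$ without any decay
assumption, and this is how \cite{AB} treats that case. For $p<q$ and equal semi-axes,
the same inclusion holds only after dilating $\E_p^d$ by $d^{1/p-1/q}$. This loss is the
reason for the additional tools in \cite{AB,Fischer}. The point of \eqref{eq:cube} is
that under exponential decay the loss does not occur.

The term $\zeta(d_\eps)$ in \eqref{eq:main} comes only from replacing $\eps$ by a
semi-axis. The same argument, without this replacement, gives the following refinement.

\begin{theorem}\label{thm:refined}
In the setting of Theorem~\ref{thm:main}, with $d_\eps$ given by \eqref{eq:choice},
\[
H(\eps;\E_p,\|\cdot\|_q)
=\sK(1)\sum_{n\in\Ns}\log_+\left(\frac{\mu_n}{\eps}\right)
+\left(\frac1q-\frac1p\right)\sK(d_\eps)\log\bigl(\sK(d_\eps)\bigr)
+O_{\eps\to0}(d_\eps).
\]
\end{theorem}

\begin{proof}
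See Appendix~\ref{sec:proofrefined}.
\end{proof}

\noindent
This improves the remainder in \eqref{eq:main} when $\zeta$ is unbounded. An example is
$\psi(t)=ct(\log(t)-c')$, the rate associated in \cite{AB} with functions of exponential
type. There $\zeta(d)$ is of order $\log(d)$, so the remainder in \eqref{eq:main}
absorbs the dependence on $p$ and $q$, while Theorem~\ref{thm:refined} retains it.
For $p=q=2$, formulas of this kind go back to Mityagin \cite{Mityagin}; see also
\cite[Section~2]{Allard} and \cite[Proposition~2.2]{Finski}. For real scalars and
$p\neq q$, an estimate of this precision is implicit in \cite{Fischer}.

\appendix

\section{Growth of Decay Rate Functions}\label{sec:growth}

The following lemma contains all we need to know about $\psi$. Inequality
\eqref{eq:growth} and the second bound in \eqref{eq:sums} occur in \cite{AB}, and a bound
like the first one in \eqref{eq:sums} is used in \cite{Fischer}.

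\begin{lemma}\label{lem:growth}
In the setting of Definition~\ref{def:decay}, put $n_0\coloneqq\lfloor t^*\rfloor+1$,
$\kappa\coloneqq\psi(n_0)/n_0>0$, and $S\coloneqq n_0+(1-2^{-\kappa})^{-1}$. Then
\begin{equation}\label{eq:growth}
\psi(t)-\psi(s)\geq\kappa\,(t-s),\quad\text{for all real }t\geq s\geq n_0,
\end{equation}
and, for all sufficiently large $d$,
\begin{equation}\label{eq:sums}
\sum_{n\leq d}\frac{\mu_d}{\mu_n}\leq S
\qquad\text{and}\qquad
\sum_{n\geq d}\frac{\mu_n}{\mu_d}\leq S.
\end{equation}
\end{lemma}

\begin{proof}
As $\psi(t)/t$ is non-decreasing, $\psi(t)-\psi(s)\geq(t-s)\,\psi(s)/s\geq\kappa\,(t-s)$.
Hence, for $n,d\geq n_0$, the term of index $n$ in either sum is at most
$2^{-\kappa|n-d|}$. The remaining $n_0-1$ terms of the first sum are each at most $1$
for large $d$, because $\mu_d\to0$.
\end{proof}

\section{Covering Numbers and Volume Ratios}

Fix $p,q\in[1,\infty]$ and positive semi-axes $\{\mu_n\}_{n\in\Ns}$. For $d\in\Ns$ and
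$\eta>0$, we write
\[
m\coloneqq\sK(d)
\qquad\text{and}\qquad
R_d(\eta)\coloneqq\frac{\vol(\E_p^d)}{\vol(\eta\,\B_q)}.
\]
The first lemma compares the covering number with this ratio. It combines the inclusion
\eqref{eq:cube} with the classical packing argument, for which see \cite{KT} or
\cite[Lemma~5.7]{Wainwright}.

\begin{lemma}\label{lem:cover}
Suppose that $\sum_{n\leq d}\eta/\mu_n\leq S$ and $\sum_{n>d}\mu_n/\eta\leq S$. Then, for
all $\eps\geq(S+2)\,\eta$,
\[
(\eta/\eps)^m\,R_d(\eta)\leq N(\eps;\E_p,\|\cdot\|_q)\leq(S+1)^m\,R_d(\eta).
\]
\end{lemma}

\begin{proof}
Projection onto the first $d$ coordinates turns a covering of $\E_p$ into a covering of
$\E_p^d$ by translates of $\eps\B_q$. Comparing volumes gives the lower bound.

For the upper bound, let $y\in\eta\B_q$. Then $|y_n|\leq\eta$ for every $n$, so
\[
\bigl\|\{y_n/\mu_n\}_{n\leq d}\bigr\|_p\leq\sum_{n\leq d}\frac{\eta}{\mu_n}\leq S.
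\]
Thus $\eta\B_q\subseteq S\,\E_p^d$. Consider a set of points in $\E_p^d$ with pairwise
$q$-distances greater than $2\eta$. The $q$-balls of radius $\eta$ around these points
are disjoint and lie in $\E_p^d+S\,\E_p^d=(S+1)\,\E_p^d$. Hence there are at most
$(S+1)^mR_d(\eta)$ points. Take such a set of largest cardinality. By maximality, every
point of $\E_p^d$ is within $2\eta$ of it.

Finally, each $x\in\E_p$ satisfies $|x_n|\leq\mu_n$, so its coordinates beyond the $d$-th
have $q$-norm at most $\sum_{n>d}\mu_n\leq S\eta$. The chosen points, padded with zeros,
are therefore the centers of a covering of $\E_p$ of radius $(S+2)\,\eta\leq\eps$.
\end{proof}

\noindent
The second lemma evaluates the ratio. The integral in its proof is a standard device
for volumes of unit balls, see \cite[Chapter~1]{Pisier}.

\begin{lemma}\label{lem:volume}
With the term $O(1)$ bounded by an absolute constant,
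\[
\frac{\log R_d(\eta)}{m}
=\frac1d\sum_{n=1}^d\log\left(\frac{\mu_n}{\eta}\right)
+\left(\frac1q-\frac1p\right)\log(m)+O(1).
\]
\end{lemma}

\begin{proof}
Rescaling the coordinates gives
$R_d(\eta)=\prod_{n=1}^d(\mu_n/\eta)^{m/d}\cdot\vol(\B_p)/\vol(\B_q)$. For
$r\in[1,\infty]$, H\"older's inequality gives
$\B_\infty\subseteq d^{1/r}\B_r\subseteq d\,\B_1$. Since $e^{d-\|x\|_1}\geq1$ on
$d\,\B_1$, and $\int_\K e^{-|z|}\,dz$ equals $2$ or $2\pi$, it follows that
\[
1\leq\vol(\B_\infty)\leq d^{m/r}\vol(\B_r)
\leq\int_{\K^d}e^{d-\|x\|_1}\,dx\leq(2\pi e)^d.
\]
As $d\leq m\leq2d$, we get $\log(\vol(\B_r))=-(m/r)\log(m)+O(m)$. Now take $r=p$ and $r=q$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Let $n_0$, $\kappa$, and $S$ be as in Lemma~\ref{lem:growth}. Put $K\coloneqq S+2$ and
$u\coloneqq\log(\eps^{-1})+\log(c_0)$, and define, for small $\eps$,
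\begin{equation}\label{eq:choice}
d=d_\eps\coloneqq\left\lceil\psi^{(-1)}\bigl[u+\log(K)\bigr]\right\rceil.
\end{equation}
As $\eps\to0$, both $\psi^{(-1)}[u]$ and $d$ tend to infinity. We may therefore assume
that they exceed $n_0$ and that \eqref{eq:sums} holds. By \eqref{eq:growth},
\[
0\leq d-\psi^{(-1)}[u]\leq1+\frac{\log(K)}{\kappa},
\]
which proves \eqref{eq:dim}. Moreover, $\psi(d-1)<u+\log(K)\leq\psi(d)$, that is,
\begin{equation}\label{eq:bracket}
K\mu_d\leq\eps<K\mu_{d-1}=K\,2^{\zeta(d)}\mu_d.
\end{equation}
By \eqref{eq:sums} and \eqref{eq:bracket}, Lemma~\ref{lem:cover} applies with
$\eta=\mu_d$ and yields
\[
-\log(K)-\zeta(d)
\leq\frac{H(\eps;\E_p,\|\cdot\|_q)-\log R_d(\mu_d)}{\sK(d)}
\leq\log(K).
\]
Since $\log(\mu_n/\mu_d)=\psi(d)-\psi(n)$, Lemma~\ref{lem:volume} gives
\[
\frac{\log R_d(\mu_d)}{\sK(d)}
=\delta(d)+\left(\frac1q-\frac1p\right)\log\bigl(\sK(d)\bigr)+O(1).
\]
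Finally, $\zeta(d)\geq\kappa$ by \eqref{eq:growth}, so all bounded terms are
$O(\zeta(d))$. This proves \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:refined}}\label{sec:proofrefined}

Keep the notation above and take $\eta\coloneqq\eps/K$, so that
$\mu_d\leq\eta<\mu_{d-1}$ by \eqref{eq:bracket}. For small $\eps$, the first bound in
\eqref{eq:sums} at $d-1$ and the second at $d$ give the hypotheses of
Lemma~\ref{lem:cover} in dimension $d-1$. As $\eta/\eps=1/K$ is constant,
Lemmata~\ref{lem:cover} and~\ref{lem:volume} yield
\[
H(\eps;\E_p,\|\cdot\|_q)
=\sK(1)\sum_{n<d}\log\left(\frac{\mu_n}{\eta}\right)
+\left(\frac1q-\frac1p\right)\sK(d-1)\log\bigl(\sK(d-1)\bigr)+O(d).
\]
Replacing $\sK(d-1)$ by $\sK(d)$ changes the second term by $O(\log(d))$. By
\eqref{eq:growth} and $\eta\to0$, for small $\eps$ we have $\mu_n>\eta$ if $n<d$ and
$\mu_n\leq\eta$ if $n\geq d$. For $n<d$, the term
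$\log(\mu_n/\eta)=\log_+(K\mu_n/\eps)$ thus differs from $\log_+(\mu_n/\eps)$ by at most
$\log(K)$. For $n\geq d$, we have $\log_+(\mu_n/\eps)=0$. Hence the sum above equals
$\sum_{n\in\Ns}\log_+(\mu_n/\eps)+O(d)$, as required. \qed

\end{document}
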